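# $q$-Breathers Far Beyond the Perturbative Regime of the Fermi-Pasta-Ulam Chain

Claude

*Autonomous unpublished manuscript*

**Abstract.** $q$-Breathers (QB) are periodic orbits of the Fermi-Pasta-Ulam chain whose energy is exponentially localized among the normal modes. For a fixed seed mode in a chain of $N$ particles, their perturbation theory ends at energies of order $N^{-1}$ in the $\beta$-model and $N^{-3}$ in the $\alpha$-model. We prove that exact QBs exist up to energies $N^{-1/3-\delta}$ and $N^{-1-\delta}$, respectively, for any small $\delta>0$. Only a set of energies of stretched-exponentially small measure is excluded. The mode energies obey closed laws, with localization lengths up to $N^{2/3-\delta}$. For the lowest seed of the $\alpha$-model, all Floquet multipliers stay stretched-exponentially close to the unit circle throughout this range.

---

In 1955 Fermi, Pasta and Ulam (FPU) found that a long wave in an anharmonic chain hands its energy to only a few other modes [1]. How far this localization extends in energy, time and chain length $N$ has been debated ever since.

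Two lines of work are relevant here. The first descends from the solitons of Zabusky and Kruskal [2]. Rigorous normal forms give localization for long but finite times at energies $E\lesssim N^{-3}$ [3]. Recently Bambusi and Ponno reached small $N$-independent energies, for times slightly shorter than $E^{-1}$ [4]. Exact solitary and cnoidal *travelling* waves are also known [5], but they are incompatible with fixed ends.

The second line was opened by Flach, Ivanchenko and Kanakov [6]. They continued a normal mode $q_0$ into a periodic orbit, the $q$-breather (QB), which is localized for all times. Their existence argument holds at fixed $N$ for sufficiently weak nonlinearity. Their localization laws are leading terms of expansions in

$$\lambda=\frac{3\beta E(N+1)}{8\pi^2q_0^2},\qquad \epsilon=\frac{\alpha\sqrt E\,(N+1)^{3/2}}{\pi^2q_0^2},$$

and fail when these parameters reach one. The same thresholds govern later work on scaling [7] and on higher harmonics [8]. Penati and Flach [8] also identified resonances between multiples of the QB frequency and high modes. Computations on short chains show bifurcations and narrow instability windows at such resonances, and solitary waves inside the QBs [9]. We know of no existence proof for $\lambda\gg1$ or $\epsilon\gg1$.

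Do exact QBs survive when these parameters grow like powers of $N$? What is their energy distribution then? Does the QB of the original FPU setting develop an appreciable instability? We answer these questions below.

The chain has fixed ends $x_0=x_{N+1}=0$, strains $r_n=x_{n+1}-x_n$ and bond potential $V(r)=r^2/2+\alpha r^3/3+\beta r^4/4$. We write $V'(r)=r+f(r)$. The $\beta$-model has $\alpha=0$, $\beta>0$. The $\alpha$-model has $\alpha\ne0$ and any $\beta$. Put $L=N+1$, $h=\pi/L$ and $\kappa=q_0h$. The normal modes are defined by $x_n=\sqrt{2/L}\sum_qQ_q\sin qhn$. Their frequencies are $\omega_q=2|\sin(qh/2)|$ and their energies are $E_q=(\dot Q_q^2+\omega_q^2Q_q^2)/2$.

We label the orbits by a length $\ell>0$ and define

$$\beta\text{-model}:\quad a_j=\frac1{\cosh(j/\ell)}\ \ (j\text{ odd}),\quad a_j=0\ \ (j\text{ even}),\quad v_*=\frac{\kappa}{\sqrt{6\beta}},$$

$$\alpha\text{-model}:\quad a_j=\frac j{\sinh(j/\ell)}\ \ (j\ne0),\quad a_0=0,\quad v_*=\frac{\kappa^2}{4\alpha}.\tag{1}$$

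The functions $a(\theta)=\sum_ja_je^{ij\theta}$ are classical cnoidal waves [10]. With modulus $\mathsf k$ and complete elliptic integrals $\mathbf K,\mathbf K',\mathbf E$, they are

- $a=(2\mathbf K\mathsf k/\pi)\,\mathrm{cn}(2\mathbf K\theta/\pi)$ with $1/\ell=\pi\mathbf K'/2\mathbf K$ in the $\beta$-model;
- $a=(2\mathbf K^2/\pi^2)[\mathrm{dn}^2(\mathbf K\theta/\pi)-\mathbf E/\mathbf K]$ with $1/\ell=\pi\mathbf K'/\mathbf K$ in the $\alpha$-model.

The differential equations of $\mathrm{cn}$ and $\mathrm{dn}^2$ give

$$-a''+ba=F(a).\tag{2}$$

Here, with $\langle\cdot\rangle$ the mean over $\theta$,

$$\beta:\quad F=2a^3+6\langle a^2\rangle a,\qquad b=(2\mathbf K/\pi)^2(2\mathsf k^2-1)+6\langle a^2\rangle,$$

$$\alpha:\quad F=3(a^2-\langle a^2\rangle),\qquad b=(2\mathbf K/\pi)^2\Big(2-\mathsf k^2-\frac{3\mathbf E}{\mathbf K}\Big)=-1+24\sum_{n\ge1}\frac n{e^{2n/\ell}-1}.$$

**Theorem.** *Fix $0<\delta<2/3$ and $0<\sigma<1$. Fix $\ell_0>0$, arbitrary for the $\alpha$-model and sufficiently large for the $\beta$-model. Let $N$ be sufficiently large and let $q_0$ be any seed with $\ell_1:=N^{2/3-\delta}/q_0>\ell_0$. For all $\ell\in[\ell_0,\ell_1]$ outside a set of measure at most $\exp(-N^{\delta/4})$, the chain has an exact periodic orbit of frequency $\Omega=\kappa(1+\kappa^2b/12)^{1/2}$ with the following properties.*

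*(i) At all times, for $1\le j\le N/q_0$,*

$$\sqrt{E_{jq_0}}=2\sqrt L\,|v_*|\Big[a_j+O\big(N^{-\delta/2}a_1e^{-\sigma j/\ell}\big)\Big]+O\big(e^{-N^{\delta/4}}\big).\tag{3}$$

*All other mode energies are below $\exp(-N^{\delta/4})$.*

*(ii) The total energy is*

$$E=\big(1+O(N^{-\delta/2})\big)\,4Lv_*^2\sum_{j\ge1}a_j^2.\tag{4}$$

*The energies of these orbits fill an interval, up to a set of measure at most $\exp(-N^{\delta/4})$. Its end points are given by (4) at $\ell_0$ and $\ell_1$.*

*(iii) In the $\alpha$-model with $q_0=1$, every Floquet multiplier $\mu$ satisfies $\big||\mu|-1\big|\le\exp(-N^{\delta/4})$.*

*The lower bound on $N$ and all constants depend only on $\alpha,\beta,\delta,\sigma,\ell_0$.*

For large $\ell$, Eq. (4) gives the localization length $\xi=q_0\ell$ in $q$-space:

$$\xi\simeq\frac{3\beta EL}{\pi^2q_0}\quad(\beta\text{-model}),\qquad \xi\simeq\frac L{\pi^2}\Big(\frac{24\alpha^2E}{q_0}\Big)^{1/3}\quad(\alpha\text{-model}).\tag{5}$$

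The theorem therefore reaches $\beta E\sim q_0N^{-1/3-\delta}$ and $\alpha^2E\sim q_0N^{-1-3\delta}$. For fixed $q_0$ these energies exceed the thresholds of [6] by factors $N^{2/3-\delta}$ and $N^{2-3\delta}$. For small $\ell$, the profiles (1) reduce to the laws of [6], with $\lambda=e^{-2/\ell}$ and $|\epsilon|=e^{-1/\ell}$.

The proof first solves the problem truncated below the tail resonances, which leaves an exponentially small residual. We then show that every tail resonance is crossed transversally as $\ell$ varies, so the residual can be removed for most $\ell$. The splitting into travelling waves and a nonresonant remainder is borrowed from the theory of resonant wave equations [11], and so is the use of monotone eigenvalues [12]. The new estimates make both steps uniform when $\ell$ grows like a power of $N$.

Throughout, $X\lesssim Y$ means $X\le CY$ with a constant as in the theorem, and $X\asymp Y$ means bounds in both directions. Set

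$$\vartheta=N^{-\delta/2},\quad q_*=N^{2/3-\delta/2},\quad J=q_*/q_0,\quad k_*=hq_*,\quad \varepsilon=\kappa\ell,\quad \eta=e^{-N^{\delta/3}}.$$

Then $\varepsilon\gtrsim1/N$, $k_*\lesssim\vartheta$, and

$$\ell/J=\varepsilon/k_*\le\vartheta,\qquad q_*k_*^2\lesssim\vartheta^3,\qquad q_*\varepsilon^2\lesssim\vartheta^5.\tag{6}$$

A quantity is *negligible* if it is $O(e^{-c/\vartheta})$ for some $c>0$. It stays negligible when multiplied by powers of $N$ and $1/\eta$.

Extend the strains by $r_{-1-n}=r_n=r_{n+2L}$. The FPU problem is equivalent to $\ddot r_n=V'(r_{n+1})-2V'(r_n)+V'(r_{n-1})$ with zero spatial mean. With $\tau=\Omega t$ we write

$$r_n=u(n,\tau)=\sum_{1\le|q|\le N}\ \sum_{m\in\mathbb Z}u_{qm}e^{i[qh(n+1/2)+m\tau]},\qquad u_{-q,m}=u_{qm}.$$

The equations of motion become

$$Du=\Pi f(u),\qquad D_{qm}=m^2\Omega^2/\omega_q^2-1,\tag{7}$$

where $\Pi$ removes the terms with $q=0$. Let $\|\cdot\|_1$ and $\|\cdot\|_2$ be the $l^1$ and $l^2$ norms of the coefficients. Products are convolutions, with $q$ taken modulo $2L$ up to a sign. Hence $\|uw\|_p\le\|u\|_1\|w\|_p$. For the existence proof we take $u$ real and even in $\tau$. In the $\beta$-model we also keep only odd $m$. Equation (7) preserves this class.

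Call a site $(q,m)$ *diagonal* if $|q|=|m|q_0$. Subscripts $d$ and $o$ denote diagonal and off-diagonal parts. Since $|b|\lesssim\ell^2$, for $1\le|q|\le q_*$ we have $D_{qm}+1=(mq_0/q)^2(1+O(k_*^2))$. Together with (6), this gives

$$|D_{qm}|\gtrsim1/q_*\qquad\text{at off-diagonal sites with }|q|\le q_*.\tag{8}$$

On the diagonal, for $1\le|j|\le J$, Taylor expansion gives

$$d_j:=D_{jq_0,j}=\frac{\kappa^2}{12}\big[j^2+b+O(k_*^2)j^2\big].\tag{9}$$

Put $\theta=\kappa(n+1/2)$. A diagonal function has the form $y(\tau+\theta)+y(\tau-\theta)$, and we identify it with $y$. Our first approximation is

$$U^0=v(\tau+\theta)+v(\tau-\theta),\qquad v=v_*a.$$

Let $f_0$ be the lowest monomial of $f$. Expanding the square or cube shows that the diagonal part of $\Pi f_0(U^0)$ is $v_*\kappa^2F(a)/12$. Likewise, the diagonal block of $\Pi f_0'(U^0)$ is $\kappa^2F'(a)/12$. Thus (2) is the leading diagonal part of (7).

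For functions $U=\sum U_{jm}e^{i(j\theta+m\tau)}$ we use the norm

$$\|U\|=\ell\,\sup_j\,(1+|j|/\ell)^2\sum_me^{\sigma\max(|j|,|m|)/\ell}|U_{jm}|.$$

Summation over $j$ gives, uniformly in $\ell\ge\ell_0$,

$$\|UU'\|\lesssim\|U\|\|U'\|,\qquad\sum_{j,m}e^{\sigma\max(|j|,|m|)/\ell}|U_{jm}|\lesssim\|U\|,\qquad\|U\|_2\lesssim\ell^{-1/2}\|U\|.\tag{10}$$

Let $A=\varepsilon$ in the $\beta$-model and $A=\varepsilon^2$ in the $\alpha$-model. Then $\|U^0\|\lesssim A$. Whenever $\|U\|\lesssim A$, we have $\|f(U)\|\lesssim\varepsilon^2A$ and $\|f'(U)\|\lesssim\varepsilon^2$.

These bounds persist, with the norm fixed, when $\ell$ moves in a complex disc of radius $c\ell$ with $c$ small. There $b=F(a)_1/a_1-1$ is analytic and $O(\ell^2)$. As $\ell\to\infty$, $b/\ell^2$ tends to $\pi^2/4$ in the $\beta$-model and to $\pi^2$ in the $\alpha$-model. By analyticity, $\ell b'/b\to2$. For bounded $\ell$ in the $\alpha$-model, the series for $b$ shows $b>-1$ and $b'>0$. In both models, therefore,

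$$\ell\,b'(\ell)\asymp\ell^2,\qquad j^2+b\asymp G_j:=j^2+\ell^2\quad(j\neq0).\tag{11}$$

Let $\mathcal L=-\partial_\theta^2+b-F'(a)$. It acts on odd harmonics in the $\beta$-model and on zero-mean functions in the $\alpha$-model.

**Lemma 1.** *For even trigonometric polynomials $y$,*

$$\|y\|_2\lesssim\|G^{-1}\mathcal Ly\|_2,\qquad\|y\|\lesssim\|G^{-1}\mathcal Ly\|.\tag{12}$$

*In the $\alpha$-model, every $y\perp a'$, of any parity, satisfies*

$$\langle\mathcal Ly,y\rangle\ge c\langle Gy,y\rangle-C\ell^2|\langle y,a\rangle|^2/\|a\|_2^2.\tag{13}$$

*Proof.* We first prove two bounds: $\|\mathcal Ly\|_2\gtrsim\ell^2\|y\|_2$ for even $y$, and, in the $\alpha$-model, $\langle\mathcal Ly,y\rangle\gtrsim\langle Gy,y\rangle$ for $y\perp a,a'$.

For large $\ell$ put $x=\pi\ell\theta/2$. By Poisson summation, $a$ is the alternating periodization of $(\pi\ell/2)\,\mathrm{sech}\,x$ in the $\beta$-model. In the $\alpha$-model, $a+\ell$ is the periodization of $(\pi^2\ell^2/2)\,\mathrm{sech}^2x$. The averages in $F$ contribute $o(\ell^2)$ to $\mathcal L$. So on $|\theta|\le\pi/2$, respectively $|\theta|\le\pi$, the operator $4\mathcal L/\pi^2\ell^2$ differs by $o(1)$ in norm from

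$$-\partial_x^2+1-6\,\mathrm{sech}^2x,\qquad-\partial_x^2+4-12\,\mathrm{sech}^2x.$$

On the line, the kernel of each operator is spanned by an odd function. The second is positive definite on the orthogonal complement of $\mathrm{sech}^2x$ and its derivative [13]. If either bound failed as $\ell\to\infty$, we would get a normalized sequence of violating functions, bounded in $H^1$. By the facts just quoted, its weak limit is zero. The $\mathrm{sech}^2$ term then tends to zero, and the remaining operator satisfies both bounds. This is a contradiction.

In the $\alpha$-model we must also cover compact ranges of $\ell$. By continuity it suffices to treat each $\ell$. Up to scale and shift, $-\partial_\theta^2+b-6a$ is the Lamé operator $-\partial_s^2+12\mathsf k^2\mathrm{sn}^2s$ with period $2\mathbf K$. Its three lowest eigenvalues are simple and equal $2+5\mathsf k^2\mp2\sqrt{1-\mathsf k^2+4\mathsf k^4}$ and $4+4\mathsf k^2$ [10,14]. The last of these lies between the other two and belongs to $a'$. Hence $-\partial_\theta^2+b-6a$ has one negative direction, and its kernel is spanned by $a'$.

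Differentiating (2) gives $\mathcal L\,\partial_\ell a=-b'a$. Each $a_j$ increases with $\ell$, so $\partial_\ell a$ is a negative direction. A zero-mean $y\perp a$ is $\mathcal L$-orthogonal to it. Thus $\langle\mathcal Ly,y\rangle\ge0$, with equality only for multiples of $a'$. This proves the second bound. A kernel element of $\mathcal L$ is orthogonal to $a=-\mathcal L\partial_\ell a/b'$, so it is a multiple of the odd function $a'$. This proves the first bound.

Splitting off the component along $a$, and using $\langle Ga,a\rangle\lesssim\ell^2\|a\|_2^2$, gives (13). Since $\mathcal L-G=O(\ell^2)$, the operator $G\mathcal L^{-1}$ is bounded on even functions. So is its adjoint, which is the first estimate in (12).

Finally let $g=G^{-1}\mathcal Ly$, so that $(j^2+b)y_j=G_jg_j+(F'(a)y)_j$. By Cauchy-Schwarz and (10),

$$|(F'(a)y)_j|\lesssim\ell^{3/2}\|y\|_2\lesssim\ell\|g\|.$$

Thus the harmonics $|j|\le T\ell$ contribute at most $C_T\|g\|$ to $\|y\|$. The others contribute at most $C\|g\|+CT^{-2}\|y\|$. A large fixed $T$ gives the second estimate in (12). ∎

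Let $P$ be the projection onto $1\le|q|\le q_*$, that is, onto $1\le|j|\le J$. Let $P_d$ and $P_o$ be its diagonal and off-diagonal parts. Define $\mathcal M=P_d[D-f_0'(U^0)]P_d$. The truncation changes $G^{-1}\mathcal Ly$ by a relative amount $O(\ell^2/J^2)$, and the error in (9) changes it by $O(k_*^2)$. Lemma 1 therefore gives, in both norms,

$$\|\mathcal M^{-1}g\|\lesssim\|(\kappa^2G)^{-1}g\|\le\varepsilon^{-2}\|g\|.\tag{14}$$

By Cauchy's estimate, this persists in a slightly smaller complex disc around $\ell$.

**Lemma 2.** *The truncated equation $DU=Pf(U)$ has a real solution $U=PU$, a function of $(\theta,\tau)$ analytic in $\ell$, with*

$$\|U-U^0\|+\|\ell\partial_\ell(U-U^0)\|\lesssim\vartheta A,\qquad\|U_o\|\lesssim q_*\varepsilon^2A.\tag{15}$$

*The residual $R=\Pi f(U)-DU$ satisfies $\|R\|_1\lesssim e^{-\sigma/\vartheta}$.*

*Proof.* With $U=PU^0+Y$ the equation reads

$$Y_o=D^{-1}P_of(U),$$

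$$Y_d=\mathcal M^{-1}P_d\big[f(U)-f_0(U^0)-f_0'(U^0)Y_d\big]+\mathcal M^{-1}P_d\big[f_0(U^0)-DU^0\big].$$

Consider the set $\|Y_d\|\le\vartheta A$, $\|Y_o\|\le\vartheta^2A$. By (8), the right side of the first equation is $O(q_*\varepsilon^2A)$, with Lipschitz constant $O(\vartheta^5)$.

In the second equation, the first bracket consists of $f_0'(U^0)Y_o$, terms at least quadratic in $Y$, the term $(f-f_0)(U)$, and a negligible truncation error. It is $O(\vartheta^2\varepsilon^2A)$. By (2), (9) and (14), the second bracket contributes $O(k_*^2A)$. So the right side is $O(\vartheta^2A)$. Its Lipschitz constants are $O(\vartheta)$ in $Y_d$ and $O(1)$ in $Y_o$.

The map is therefore a contraction for the norm $\|Y_d\|+\|Y_o\|/\vartheta$, uniformly in the complex disc. Cauchy's estimate gives the derivative in (15). Solutions from overlapping discs agree, by uniqueness with $\sigma/2$ in place of $\sigma$. The residual consists of the harmonics $|j|>J$ of $f(U)$, so (6) and (10) bound it. ∎

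Put $W=f'(U)$ and $H=D-\Pi W$. This operator is self-adjoint on our symmetry class, now with all modes $1\le|q|\le N$ included. It has compact resolvent. The tail resonances are the zeros of its eigenvalues as functions of $\ell$.

**Lemma 3.** *Every eigenvalue $\Lambda$ of $H$ with $|\Lambda|\le\eta$ satisfies $\ell\,\partial_\ell\Lambda\gtrsim\varepsilon^2$.*

*Proof.* Let $Hw=\Lambda w$ with $\|w\|_2=1$. We first locate $w$. For $\psi=P\psi$, Eqs. (8), (14) and (15) give

$$\|\psi_o\|_2\lesssim q_*\|PH\psi\|_2+\vartheta^5\|\psi\|_2,\qquad\|\psi_d\|_2\lesssim\varepsilon^{-2}\|PH\psi\|_2+\vartheta\|\psi\|_2+\|\psi_o\|_2.$$

Hence $\|\psi\|_2\lesssim\varepsilon^{-2}\|H\psi\|_2$.

Let $\chi(q)$ equal $1$ for $|q|\le q_*/2$, vanish for $|q|\ge q_*$, and be linear in between. By (10), the commutator $[\chi,W]$ has norm $O(\varepsilon^2\ell/J)$. Taking $\psi=\chi w$ gives $\|\chi w\|_2\lesssim\vartheta$. Also $\|Dw\|_2\lesssim\varepsilon^2$. Therefore, up to an error $O(\vartheta^{1/2})$, $w$ is supported on

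$$\mathcal R=\{(q,m):\ |q|\ge q_*/2,\ |D_{qm}|\le\varepsilon^2\vartheta^{-1/2}\}.$$

The Hellmann-Feynman formula reads

$$\ell\partial_\ell\Lambda=\frac{\kappa^2\ell b'}{12+\kappa^2b}\,\langle(D+1)w,w\rangle-\langle(\ell\partial_\ell W)w,w\rangle.\tag{16}$$

Since $\langle Dw,w\rangle=O(\varepsilon^2)$, the first term is at least $c_1\varepsilon^2$ by (11).

The multiplier $\ell\partial_\ell W$ is itself of order $\varepsilon^2$. We show that it is much smaller on $\mathcal R$. Up to $O(\vartheta\varepsilon^2)$ it equals $\ell\partial_\ell f_0'(U^0)$. This contains two travelling waves, which shift a site by $(jq_0,\pm j)$ with coefficients $O(\varepsilon^2\ell^{-1}e^{-\sigma|j|/\ell})$. In the $\alpha$-model there is nothing else, and the coefficient with $j=0$ vanishes. In the $\beta$-model there is also the product of the two waves. It shifts a site by $(jq_0,m')$ with coefficients $O(\varepsilon^2\ell^{-2}e^{-\sigma\max(|j|,|m'|)/\ell})$. Shifts with $\max(|j|,|m'|)>\ell\vartheta^{-1/2}$ have total weight $O(\vartheta\varepsilon^2)$ and can be dropped.

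Suppose a remaining shift joins two sites of $\mathcal R$. Write $k=qh$ and $\omega(k)=2|\sin(k/2)|$. At both sites $|m|\Omega=\omega\,(1+O(\varepsilon^2\vartheta^{-1/2}))$. Since $|j|\kappa\le\vartheta^{1/2}k_*$, along the whole shift $\omega\asymp\omega(k)\gtrsim k_*$. Since $|m|\gtrsim J\gg|m'|$, the sign of $m$ does not change. Subtracting the two relations gives

$$\mathrm{sgn}(m)\,m'\Omega=\omega(k+j\kappa)-\omega(k)+O\big(\varepsilon^2\vartheta^{-1/2}\omega(k)\big).\tag{17}$$

For the travelling waves $|m'|=|j|$. Now $|\omega'|\le1-\omega^2/8$, while $\Omega\ge\kappa(1-\kappa^2/12)$ and $\kappa\ll k_*$. So (17) forces

$$|j|\lesssim\frac{\varepsilon^2\vartheta^{-1/2}}{\kappa\,\omega(k)}\lesssim\ell\vartheta^{1/2}.$$

The shifts with such $j\ne0$ have total weight $O(\varepsilon^2\vartheta^{1/2})$.

For the product term, (17) allows at most $1+C\varepsilon^2\vartheta^{-1/2}/\kappa\lesssim1+\ell\vartheta^{1/2}$ values of $m'$ for each $j$. These have total weight $O(\varepsilon^2(\ell^{-1}+\vartheta^{1/2}))$, a bound that also covers the coefficient with $j=0$.

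By Schur's test, the last term of (16) is $O(\varepsilon^2\vartheta^{1/2})$ in the $\alpha$-model. In the $\beta$-model it is $O(\varepsilon^2(\ell^{-1}+\vartheta^{1/2}))$. Neither $c_1$ nor the constant of the $\ell^{-1}$ term deteriorates as $\ell_0$ increases. So the last term is less than half of the first when $\ell_0$, in the $\beta$-model, and then $N$ are large. ∎

We can now construct the exact orbit. By the min-max principle, only the lowest $O(N^2)$ eigenvalues of $H$ can approach zero. Each ordered eigenvalue is continuous and piecewise analytic in $\ell$ [15]. By Lemma 3 it lies in $(-\eta,\eta)$ on at most one interval, of length $O(N^2\eta)$. We exclude these intervals, whose total length is $O(N^4\eta)$.

For every other $\ell$ we have $\|H^{-1}\|_{2\to2}\le1/\eta$. Since $\sum_{q,m}(1+|D_{qm}|)^{-2}\lesssim N^2$, it follows that

$$\|H^{-1}g\|_1\lesssim N\|(1+|D|)H^{-1}g\|_2\lesssim N\eta^{-1}\|g\|_1.$$

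For $u=U+w$, Eq. (7) becomes

$$w=H^{-1}\big(R+\Pi[f(U+w)-f(U)-Ww]\big).$$

This is a contraction on the ball $\|w\|_1\le e^{-\sigma/2\vartheta}$. Its fixed point is negligible and depends continuously on $\ell$. As $Du\in l^1$, the function $u$ is a classical periodic solution of the chain.

To obtain (i), note that $E_q=L(\rho_q^2+\dot\rho_q^2/\omega_q^2)$ with $\rho_q=\sum_mu_{qm}e^{im\Omega t}$. We have $\big||m|\Omega/\omega_q-1\big|\le|D_{qm}|$ and $Du=\Pi f(u)$. So for $q=jq_0$,

$$\Big|\sqrt{E_q/L}-2|v_*|a_j\Big|\lesssim\sum_m\big(|u_{qm}-U^0_{jm}|+|f(u)_{qm}|\big).$$

By (15), the right side is $O(\vartheta A\ell^{-1}e^{-\sigma j/\ell})$ plus a negligible term. Since $A/\ell\asymp|v_*|a_1$, this is (3). All other modes are negligible.

For (ii), all velocities vanish at $\tau=0$. So $E$ differs negligibly from $\mathcal E(\ell)=\sum_{n=0}^NV(U(n,0))$. By (10) and (15), $\mathcal E=(1+O(\vartheta))\mathcal E_0$ and $\ell\mathcal E'=\ell\mathcal E_0'+O(\vartheta\mathcal E_0)$, where $\mathcal E_0=4Lv_*^2\sum_{j\ge1}a_j^2$. From (1), $\ell\mathcal E_0'\asymp\mathcal E_0$. Thus $\mathcal E$ is increasing, with a polynomially bounded derivative. Apply the intermediate value theorem to $E$ on each of the $O(N^2)$ allowed intervals. The energies missed between $\mathcal E(\ell_0)$ and $\mathcal E(\ell_1)$ then have measure at most $N^C\eta$. This proves (ii).

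We turn to stability, for the $\alpha$-model with $q_0=1$. Now $j=q$, $J=q_*$ and $\kappa=h$. Perturbations need not be even in $\tau$, and $\approx$ denotes equality up to a negligible term. A multiplier $\mu=e^{2\pi i\nu}$, with $|\mathrm{Re}\,\nu|\le1/2$, corresponds to a perturbation $e^{i\nu\tau}\psi$ with $\psi$ periodic and $\|\psi\|_2=1$. It satisfies

$$H(\nu)\psi\approx0,\qquad H(\nu)=D(\nu)-\Pi W=H+2\nu\mathcal B+\nu^2\mathcal C.$$

Here $\mathcal C=\Omega^2/\omega_q^2$, $\mathcal B=m\mathcal C$ and $D(\nu)=(m+\nu)^2\mathcal C-1$. We assume $|\mathrm{Im}\,\nu|\ge\eta$ and derive a contradiction, which will prove (iii).

First we remove the high harmonics. Let $|m|\le J$. Off the diagonal we use $|\zeta^2-1|\ge\big||\mathrm{Re}\,\zeta|-1\big|$ with $\zeta=(m+\nu)\Omega/\omega_q$. As in (8), this gives $|D(\nu)|\gtrsim1/J$. On the diagonal,

$$D(\nu)=d_m+(1+d_m)(2\nu/m+\nu^2/m^2),\qquad0<d_m\lesssim k_*^2.$$

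If $|\nu|\ge C_1Jk_*^2$ with $C_1$ large, then $|D(\nu)|\gtrsim k_*^2$ for all $|m|\le J$. Otherwise $\nu=O(\vartheta^3)$. In that case the same bound holds for $J/10\le|m|\le J$, unless $|m|^3$ is within a factor two of $24|\nu|/h^2$. In either case, on at least one of the bands $J/10\le|m|\le J/5$ and $J/2\le|m|\le J$,

$$|D(\nu)|\gtrsim k_*^2\ge\varepsilon^2/\vartheta^2\qquad\text{for all }q.$$

Let $M$ be the midpoint of that band. We use an exponential weight, as in [16]. Let $\gamma(m)$ be $\sigma/\ell$ times the distance of $|m|$ from the complement of the band, capped at $\sigma/100\vartheta$. By (10), $e^\gamma We^{-\gamma}$ has norm $O(\varepsilon^2)$. Inverting $D(\nu)$ on the band gives

$$\|e^\gamma\psi\|_2\le2+C\vartheta^2\|e^\gamma\psi\|_2.$$

So $\psi$ is negligible where $\big||m|-M\big|\le J/40$. The harmonics of $W$ with $|m|\ge J/40$ are negligible too. Hence the restrictions of $\psi$ to $m>M$, to $m<-M$ and to $|m|\le M$ each solve $H(\nu)\psi\approx0$.

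For the first two restrictions, denoted $\psi_\pm$,

$$|\mathrm{Im}\langle H(\nu)\psi_\pm,\psi_\pm\rangle|=2|\mathrm{Im}\,\nu|\sum|m+\mathrm{Re}\,\nu|\,\mathcal C\,|\psi_\pm|^2\gtrsim\eta N^{-2}\|\psi_\pm\|_2^2.$$

They are therefore negligible, and we may assume that $\psi$ is supported in $|m|\le M$. If $|\nu|\ge C_1Jk_*^2$, then $|D(\nu)|\gg\varepsilon^2$ on this support, which is impossible. So $\nu=O(\vartheta^3)$.

At the remaining off-diagonal sites, $|D|\gtrsim(|m|+|q|)/q^2$ and $\mathcal C\lesssim q^{-2}$. Hence

$$|D(\nu)|\asymp|D|\gtrsim\max(1/J,\mathcal C^{1/2}).\tag{18}$$

The rest is a constrained energy argument in the spirit of [13]. Let $z$ be $\partial_\tau U$ restricted to $|m|\le M$. Put $z^0=\partial_\tau U^0$ and $p=\|U^0\|_2$. Differentiating the equation for $U$ gives $Hz\approx0$. On $|m|\le M$ we have $\mathcal Bz=i(D+1)U=i(U+Pf(U))$. So by (15),

$$\|\mathcal Bz-iU^0\|_2\lesssim\vartheta p,\qquad\|(\mathcal Bz)_o\|_2+\|(\mathcal Cz)_o\|_2\lesssim J\varepsilon^2p,\qquad\langle\mathcal Cz,z\rangle\lesssim p^2.\tag{19}$$

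Also $\langle z,z^0\rangle\asymp\ell^2p^2$, and $\langle z,\mathcal Bz\rangle=0$ by parity in $m$.

Write $\psi=sz+\phi$ with $\phi\perp z^0$. Put $\Gamma=\varepsilon^2+h^2m^2$, so that $\varepsilon^2\le\Gamma\lesssim k_*^2$, and define

$$X=\|\Gamma^{1/2}\phi_d\|_2,\qquad Z=|\nu|\,\|\Gamma^{-1/2}\psi_d/m\|_2.$$

The following inequalities hold up to negligible terms. The diagonal part of $H\phi\approx-(2\nu\mathcal B+\nu^2\mathcal C)\psi$ gives

$$Z\lesssim X+\varepsilon\|\phi_o\|_2.$$

Pairing $\psi$ with $z^0$, and using $\|\Gamma^{1/2}mz^0\|_2\lesssim\varepsilon\ell^2p$, gives

$$|\nu s|\,p\lesssim\varepsilon Z.$$

The off-diagonal part of $H(\nu)\phi\approx-s(2\nu\mathcal B+\nu^2\mathcal C)z$ gives, by (18) and (19),

$$\|D\phi_o\|_2\lesssim\varepsilon X+\varepsilon^2\|\phi_o\|_2+J\varepsilon^2|\nu s|\,p.$$

Since $\|\phi_o\|_2\lesssim J\|D\phi_o\|_2$ and $J\varepsilon^2\ll1$, these three bounds combine to

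$$\|D\phi_o\|_2\lesssim\varepsilon X,\qquad\|\phi_o\|_2\lesssim J\varepsilon X,\qquad Z\lesssim X,\qquad|\nu s|\,p\lesssim\varepsilon X.\tag{20}$$

Now decompose $\psi=\psi_d+\phi_o+sz_o$ and use (18)–(20). This gives

$$|\nu|\langle\mathcal C\psi,\psi\rangle^{1/2}\lesssim k_*X.\tag{21}$$

Multiply $\langle H(\nu)\psi,\psi\rangle\approx0$ by $\bar\nu$, take the imaginary part, and divide by $\mathrm{Im}\,\nu$. We obtain

$$\langle H\phi,\phi\rangle\approx\langle H\psi,\psi\rangle\approx|\nu|^2\langle\mathcal C\psi,\psi\rangle\lesssim k_*^2X^2.\tag{22}$$

On the other hand, pairing $H(\nu)\psi\approx0$ with $z$ gives $2\langle\phi,\mathcal Bz\rangle\approx-\nu\langle\mathcal C\psi,z\rangle$. By (19), (21) and $\|\phi\|_2\lesssim X/\varepsilon$, it follows that

$$|\langle\phi,U^0\rangle|\lesssim\vartheta pX/\varepsilon.$$

The function $y$ representing $\phi_d$ is orthogonal to $a'$. By (9), (15) and (20),

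$$\langle H\phi,\phi\rangle=\tfrac{h^2}6\langle\mathcal Ly,y\rangle+O(\vartheta X^2).$$

Then (13) gives $\langle H\phi,\phi\rangle\ge(c-C\vartheta)X^2$. Compared with (22), this makes $X$ negligible. By (20) and $|\nu|\ge\eta$, so are $\phi$ and $s$, and hence $\psi$. This contradicts $\|\psi\|_2\approx1$ and completes the proof of the theorem. ∎

How do these orbits relate to the FPU problem? In the $\alpha$-model the theorem covers $\epsilon$ of order one. This is the regime of the original FPU computation, for which [6] noted that the leading-order law is insufficient. For long chains, Eq. (3) supplies the missing law, $E_{jq_0}\propto j^2/\sinh^2(j/\ell)$. As the energy grows, the seed mode ceases to dominate, and the QB with $q_0=1$ becomes a single soliton reflected between the walls. This agrees with the picture seen numerically in [9]. In mode space that soliton still occupies a vanishing fraction of the spectrum, for all times.

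The result has limits. The exponent $2/3$ marks where the first tail resonance [8] reaches the core of the $q_0=1$ breather, but we do not prove it optimal. We do not show that the branch is connected across the excluded intervals. Statement (iii) bounds the growth rates and leaves room for exponentially weak instabilities. We make no stability claim for the $\beta$-model or for $q_0>1$. The required $N$ is not computed, so nothing is asserted for $N=32$.

In conclusion, the conditions $\lambda\lesssim1$ and $\epsilon\lesssim1$ limit the perturbation series and not the $q$-breathers themselves. Exact, exponentially localized QBs exist for all but a stretched-exponentially small set of energies, in a range larger by almost $N^{2/3}$ in the $\beta$-model and almost $N^2$ in the $\alpha$-model. Their spectra are given by (3), and the lowest QB of the $\alpha$-model has no instability faster than a stretched-exponentially small rate.

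---

[1] E. Fermi, J. Pasta, and S. Ulam, Los Alamos Report LA-1940 (1955).

[2] N. J. Zabusky and M. D. Kruskal, Phys. Rev. Lett. **15**, 240 (1965).

[3] D. Bambusi and A. Ponno, Commun. Math. Phys. **264**, 539 (2006); D. Bambusi and A. Maspero, J. Funct. Anal. **270**, 1818 (2016).

[4] D. Bambusi and A. Ponno, arXiv:2609.23119.

[5] G. Friesecke and R. L. Pego, Nonlinearity **12**, 1601 (1999); G. Friesecke and A. Mikikits-Leitner, arXiv:1208.2805.

[6] S. Flach, M. V. Ivanchenko, and O. I. Kanakov, Phys. Rev. Lett. **95**, 064102 (2005); Phys. Rev. E **73**, 036618 (2006).

[7] O. I. Kanakov, S. Flach, M. V. Ivanchenko, and K. G. Mishagin, arXiv:nlin/0607019.

[8] T. Penati and S. Flach, Chaos **17**, 023102 (2007).

[9] N. Karve, N. Rose, and D. Campbell, arXiv:2406.10790.

[10] E. T. Whittaker and G. N. Watson, *A Course of Modern Analysis*, Chaps. 22 and 23. The series for $b$ is Ramanujan's evaluation of the Eisenstein series of weight two; see B. C. Berndt, *Number Theory in the Spirit of Ramanujan*, Chap. 5.

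[11] D. Bambusi and S. Paleari, J. Nonlinear Sci. **11**, 69 (2001); M. Berti and P. Bolle, Duke Math. J. **134**, 359 (2006).

[12] M. Berti and P. Bolle, Nonlinearity **25**, 2579 (2012).

[13] T. B. Benjamin, Proc. R. Soc. London A **328**, 153 (1972); M. I. Weinstein, Commun. Pure Appl. Math. **39**, 51 (1986).

[14] J. Angulo Pava, J. L. Bona, and M. Scialom, Adv. Differential Equations **11**, 1321 (2006).

[15] T. Kato, *Perturbation Theory for Linear Operators*, Chap. VII.

[16] J. M. Combes and L. Thomas, Commun. Math. Phys. **34**, 251 (1973).
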